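\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Mreg}{\mathcal M_{\mathrm{reg}}}
\newcommand{\Sc}{\mathcal R}
\newcommand{\Risk}{\operatorname{Risk}}
\newcommand{\diff}{\,\mathrm d}

\title{\bf Testing Isomorphism of Metric Measure Spaces:\\ Optimal Gromov-Wasserstein Rates\\ and the Price of Alignment}
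\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether $m$ metric measure spaces are isomorphic, given only the distances within a sample of size $n$ from each space. Tests based on distance distributions miss some alternatives entirely. We construct a test that keeps its level in finite samples for all spaces and whose power is measured in the Gromov-Wasserstein (GW) distance itself. For regular spaces of dimension $d$, it detects every alternative at $\GW_1$ distance $n^{-\min\{1/2,\,2/d\}}$, up to logarithmic factors, and this rate is minimax optimal. Thus it is parametric up to dimension four, and beyond that it is the square of the rate of the plug-in estimator. For regular Euclidean objects and Riemannian manifolds, the test runs in polynomial time. Without regularity, the unknown alignment has a polynomial price. For $d\ge40$, every test needs at least $\varepsilon^{-(3d/4-1)}$ points to detect a separation $\varepsilon$ between $d$-dimensional spaces, whereas about $\varepsilon^{-2d/3}$ points suffice for arbitrary measures on $\R^d$.
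\end{abstract}

\section{Introduction}

Shapes and molecules are usually recorded in unrelated coordinates. To decide whether several of them agree up to pose, one can use only the distances between points of the same object. The Gromov-Wasserstein (GW) distance settles this question at the population level. However, it is NP-hard to compute \citep{BGP26}, and its empirical version converges slowly. For this reason \citet{WPTM24} and \citet{SROM26} base their tests on a one-dimensional surrogate. They obtain fast algorithms and a $\sqrt n$ theory, but lose all power against some non-isomorphic objects.

We ask whether this loss is necessary, and how small a GW discrepancy can be detected by any test. For regular objects we determine the answer up to logarithmic factors, and neither consistency nor polynomial running time has to be given up. For irregular objects we find an obstruction that is absent in Euclidean space.

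\subsection{How to Model the Data}

A \emph{metric measure space} (mm-space) is a compact metric space $(\X,d_\X)$ with a Borel probability measure $\mu$ of full support. All diameters are taken to be at most one. We write $\X\cong\Y$ if there is a measure-preserving isometry between the two spaces. For $p\ge1$, the GW distance of \citet{M11} is given by
\[
\GW_p^p(\X,\Y)=\inf_{\pi\in\Pi(\mu,\nu)}\iint|d_\X(x,x')-d_\Y(y,y')|^p\diff\pi(x,y)\diff\pi(x',y'),
\]
where $\Pi(\mu,\nu)$ is the set of couplings. It is a metric on isomorphism classes. The dispersion of $\X_1,\dots,\X_m$ around their GW barycenter is
\[
T^p_{GW}=\inf_\X\frac1m\sum_{i=1}^m\GW_p^p(\X_i,\X).
\]
The triangle inequality and the choice $\X=\X_1$ give
\begin{equation}\label{eq:bary}
\frac{2^{1-p}}m\GW_p^p(\X_1,\X_2)\le T^p_{GW}\le\max_i\GW_1(\X_1,\X_i).
\end{equation}

We observe $m$ independent $n\times n$ distance matrices, one for an i.i.d.\ sample from each space. No distance between different spaces is observed. The problem is to test
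\[
H_0:\X_1\cong\dots\cong\X_m\qquad\text{against}\qquad H_1(\varepsilon):T^p_{GW}\ge\varepsilon .
\]
For a class $\mathcal C$ of mm-spaces, the minimax risk is
\[
\Risk_n(\mathcal C,\varepsilon)=\inf_\Phi\Big\{\sup_{H_0}\E\Phi+\sup_{H_1(\varepsilon)}\E(1-\Phi)\Big\}.
\]
The infimum runs over all tests, and the suprema run over spaces in $\mathcal C$.

\citet{SROM26} replace $T^p_{GW}$ by a lower bound that depends only on the law of one random distance. A standard Fourier example shows that no fixed number of points would be enough.

\begin{example}
On the circle, take densities proportional to $1+\frac14\cos(j\theta)+\frac14\cos((j+1)\theta+\varphi)$. The law of a distance matrix depends only on the rotation average of the product density. A term of this average can involve $\varphi$ only if it has at least $2j+1$ factors. Hence the distance matrix of $2j$ points has the same law for all $\varphi$. The spaces with $\varphi=0$ and $\varphi=\pi/j$ are not isomorphic, because the real part of $\hat f(j)^{j+1}\hat f(-j-1)^j$ is invariant under isometries and has opposite signs for the two.
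\end{example}

\subsection{The Proposed Approach}\label{sec:approach}

A tuple $a=(a_1,\dots,a_k)$ of \emph{landmarks} assigns to each $x\in\X$ the \emph{label}
\[
\ell_a(x)=\big(d_\X(x,a_1),\dots,d_\X(x,a_k)\big)\in[0,1]^k .
\]
Suppose that $\X\cong\Y$ has dimension $d$. By the birthday effect, two independent samples contain pairs of points that correspond to each other up to an error of about $n^{-2/d}$. This is much smaller than the typical spacing $n^{-1/d}$. Such pairs provide a common coordinate system. Since we do not know which pairs they are, we search over all choices and check each in two ways.

Let $S,S'$ be samples of size $n$ from $(\X,\mu)$ and $(\Y,\nu)$. Fix $1\le k\le\lceil\log^2n\rceil$ and put
\[
B=\lceil k\log^2n\rceil,\qquad q=\Big\lfloor\frac n{(k+2)B}\Big\rfloor,\qquad L=\log n .
\]
We assume $q\ge1$. In each sample, the first $kBq$ points are \emph{candidates} and the next $2Bq$ are \emph{control points}. Let $r_0$ be the smallest power of two with $r_0\ge q^{-\min\{1/2,2/d\}}$, and let $\Sc=\{r_0,2r_0,\dots,1\}$. Consider $k$-tuples $a$ and $b$ of candidates from $S$ and $S'$.

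\paragraph{Checking the distances.} Points with similar labels should have similar distances. Put
\begin{align*}
V(x,y;x',y')={}&|d_\X(x,x')-d_\Y(y,y')|\\
&-L\|\ell_a(x)-\ell_b(y)\|_\infty-L\|\ell_a(x')-\ell_b(y')\|_\infty .
\end{align*}
Let $M(a,b)$ be the maximum of $\max\{V,0\}$ over all control points $x,x'$ of $S$ and $y,y'$ of $S'$.

\paragraph{Checking the masses.} The labels should have similar laws at every scale $r\in\Sc$. Let $\phi_r$ be the density of $r(U+U'/k)$, where $U,U'$ are independent and uniform on $[-\frac12,\frac12]^k$. Define
\[
F_r(z)=r^{k/2}\phi_r(\cdot-z)\in L^2(\R^k),\qquad K_r(z,z')=\langle F_r(z),F_r(z')\rangle .
\]
The kernel $K_r$ is an explicit product of $k$ piecewise cubic functions. Divide the control points into $B$ blocks, each with two groups of $q$ points from either sample. Within a block, let $\hat u,\hat u'$ be the two group means of $F_r\circ\ell_a$, and let $\hat v,\hat v'$ be those of $F_r\circ\ell_b$. Set
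\[
\hat\Delta=\langle\hat u-\hat v,\hat u'-\hat v'\rangle,\qquad\hat\Gamma=\langle\hat u,\hat u'\rangle+\langle\hat v,\hat v'\rangle .
\]
Let $Q_r(a,b)$ be the median over the blocks of $|\hat\Delta|+q^{-1}\hat\Gamma^{1/2}$.

\medskip
Our statistic is the \emph{landmark discrepancy}
\begin{equation}\label{eq:D}
D_n(S,S')=\min_{a,b}\Big\{M(a,b)+\sum_{r\in\Sc}\big(r^{2-d}Q_r(a,b)\big)^{1/2}\Big\}.
\end{equation}
It depends only on the two distance matrices.

\subsection{Main Results: Separation Rates}

Fix $d\ge1$, $A\ge1$ and $\kappa\in(0,1]$. The first condition only bounds the dimension.

\begin{condition}\label{c:dim}
For every $r\in(0,1]$, the space can be partitioned into at most $Ar^{-d}$ Borel sets of diameter at most $r$.
\end{condition}

The second condition says that the mass does not clump, and that distinct points can be told apart from a fixed fraction of the space.

\begin{condition}\label{c:reg}
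\begin{enumerate}
\item The distance distribution satisfies $\mu\otimes\mu(d_\X\le r)\le Ar^d$ for all $r>0$.
\item For all $x,x'\in\X$, we have $\mu\{a:|d_\X(x,a)-d_\X(x',a)|\ge\kappa\,d_\X(x,x')\}\ge\kappa$.
\end{enumerate}
\end{condition}

Let $\M=\M(d,A)$ be the class of spaces satisfying Condition~\ref{c:dim}. Let $\Mreg=\Mreg(d,A,\kappa)$ be the class of \emph{regular} spaces, which satisfy both conditions. We say that $\X$ \emph{has $k$ landmarks} if, with probability at least $1/2$, an i.i.d.\ $k$-tuple $a$ satisfies
\[
\|\ell_a(x)-\ell_a(x')\|_\infty\ge\kappa\,d_\X(x,x')\qquad\text{for all }x,x'\in\X .
\]
This last property matters only for the running time.

\paragraph{Regular spaces.} Put
\[
\rho_n=n^{-\min\{1/2,\,2/d\}} .
\]
We show that $D_n+\rho_n$ bounds $\GW_1$ from \emph{above}, and that $D_n$ is of order $\rho_n$ for isomorphic regular spaces, both up to logarithmic factors (Theorem~\ref{t:cert}). This gives a test that detects every alternative with $T^p_{GW}\ge(\log n)^C\rho_n$ and keeps its level for all mm-spaces (Theorem~\ref{t:test}). The rate is optimal for $p=1$ in every integer dimension, and for every $p$ in dimensions one to four (Theorem~\ref{t:low}). For comparison, the plug-in estimator of $\GW_1$ is only guaranteed to separate the hypotheses at order $n^{-1/d}$ when $d>2$.

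\paragraph{Irregular spaces.} One might expect that, without regularity, the problem is as hard as two-sample testing in a common space. There about $\varepsilon^{-2d/3}$ points suffice in high dimension \citep{DNNR11}, and the same holds for Euclidean objects in unknown poses (Proposition~\ref{p:euc}). For general metrics it is false: at least $\varepsilon^{-(3d/4-1)}$ points are needed when $d\ge40$ (Theorem~\ref{t:price}).

\subsection{Applications}

The standard models for shapes are regular and have boundedly many landmarks. The next two examples are verified in Appendix~\ref{a:ex}.

\begin{example}[Euclidean objects]\label{e:euc}
Let $\X\subset\R^D$ carry the Euclidean distance. Suppose that the covariance of $\mu$ has all eigenvalues at least $\lambda>0$ on the affine hull of $\X$. Then Condition~\ref{c:reg}(b) holds with $\kappa=\lambda/2$, and $\X$ has $k(D,\lambda)$ landmarks. In particular, a solid body or a triangulated surface with a bounded density is regular, with $d=3$ or $d=2$.
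\end{example}

\begin{example}[Intrinsic distances]\label{e:riem}
Let $\X$ be a closed connected Riemannian $d$-manifold with its geodesic distance and a density bounded above and below. Then $\X$ is regular and has finitely many landmarks.
\end{example}

For surfaces and solids, therefore, all $\GW_1$ alternatives of size nearly $n^{-1/2}$ can be detected in polynomial time. This is the rate at which the surrogate test of \citet{SROM26} detects alternatives that change the distance distribution.

\subsection{Related Work}

Tests based on lower bounds of GW were developed by \citet{B19}, \citet{WPTM24} and \citet{SROM26}. \citet{MN22} study what distance distributions determine, and \citet{XW26} compare laws of larger distance matrices. \citet{RGK24} and \citet{RMPG26} test isomorphism of finitely supported spaces through limit laws for the empirical GW distance. Rates for \emph{estimating} GW are given by \citet{ZGMS24}, \citet{LOW26} and \citet{KW26}. The last paper shows that the minimax rate for the quadratic Euclidean version is $n^{-1/\max\{d,4\}}$ up to logarithms. To our knowledge, minimax separation rates for \emph{testing} isomorphism of continuous spaces were not known. Related problems for unaligned random graphs are treated by \citet{ATP20} and \citet{D26}.

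Our upper bound uses two existing ideas. \citet{FM08} test graph isomorphism by labelling vertices through a small core set and comparing the label distributions. \citet{DNNR11} reduce Wasserstein testing to tests at dyadic scales. In a continuous space the landmarks never correspond exactly, and we must show that their error does no harm at any scale. The statistic $\hat\Delta$ is a maximum mean discrepancy \citep{G12}.

Theorem~\ref{t:low} adapts the random sign perturbations of \citet{IS03} and \citet{P08}. The proof of Theorem~\ref{t:price} uses heavy and light cells and moment matching, as in \citet{V11}, \citet{CDVV14} and \citet{CJKL22}. Its new ingredient is a scale factor that cannot be identified from distances within the samples.

\subsection{Organization}

Section~\ref{s:theory} states the bounds for $D_n$ and the lower bounds. Section~\ref{s:method} presents the test. Appendix~\ref{a:aux} contains three lemmas on landmarks and labels. Appendix~\ref{a:main} proves all results except Theorem~\ref{t:price}, which is proved in Appendix~\ref{a:price}.

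\section{Theory: Main Results}\label{s:theory}

\subsection{Finite Sample Bounds}

The first part of the following theorem requires no regularity.

\begin{theorem}\label{t:cert}
There is $C=C(d)$ such that the following holds for all $n\ge n_0(d,A,\kappa)$.
\begin{enumerate}
\item If $\X,\Y\in\M$, then with probability at least $1-1/n$,
\[
\GW_1(\X,\Y)\le(\log n)^C\big(D_n(S,S')+\rho_n\big).
\]
\item Let $\X\cong\Y\in\Mreg$. Suppose that $k=\lceil\log^2n\rceil$, or that $\X$ has $k$ landmarks. Then with probability at least $1-1/n$,
\[
D_n(S,S')\le(\log n)^C\rho_n .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a:cert}. For $d>2$, the theorem certifies closeness at a scale far below the spacing of the sample points, where the empirical spaces themselves need not be close.

\subsection{Lower Bound for Regular Spaces}

\begin{theorem}\label{t:low}
Let $d$ be a positive integer, let $m\ge2$, and suppose that $p=1$ or $d\le4$. There are $A,\kappa,k$ depending only on $d$ with the following property. Let $\mathcal C$ be the class of subsets of $\R^d$ that belong to $\Mreg(d,A,\kappa)$ and have $k$ landmarks. For every $\gamma>0$ there is $c>0$ such that
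\[
\liminf_{n\to\infty}\Risk_n(\mathcal C,c\rho_n)\ge1-\gamma .
\]
\end{theorem}

The proof is in Appendix~\ref{a:low}. It keeps one of the spaces fixed. So even complete knowledge of that space would not improve the rate.

\subsection{The Price of Alignment}

In this subsection $m=2$ and $p=1$, so that $T^1_{GW}=\frac12\GW_1(\X_1,\X_2)$. We begin with a benchmark, which follows from known closeness tests (Appendix~\ref{a:euc}).

\begin{proposition}\label{p:euc}
Let $\mathcal E_d$ be the class of all mm-spaces contained in $\R^d$. For some $C=C(d)$,
\[
\Risk_n\big(\mathcal E_d,\ (\log n)^Cn^{-\min\{1/2,\,3/(2d)\}}\big)\longrightarrow0 .
\]
\end{proposition}

General spaces of the same dimension are polynomially harder.

\begin{theorem}\label{t:price}
For every integer $d\ge40$ there is $A$ such that
\[
\Risk_n\big(\M(d,A),\ n^{-4/(3d-4)}\big)\longrightarrow1 .
\]
\end{theorem}

\begin{remark}
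\begin{enumerate}
\item (Origin of the exponent). The proof in Appendix~\ref{a:price} uses spaces with $N\approx\varepsilon^{-d}$ \emph{probe} cells and as many \emph{target} cells. The two distance matrices are correlated, and every correlation is the product of a probe factor and a target factor. A common multiplier $1-\tau$ can be moved from one factor to the other. Only about $n^2/N$ probe cells are hit by both samples, so $\tau\approx\sqrt N/n$ goes unnoticed. Heavy target cells produce about $n$ coincidences between the samples, and they turn this slack into $\tau n$ spare coincidences. These hide the $n^2/N$ coincidences that the alternative destroys, provided that $n\ll N^{3/4}$.
\item (Open cases). We do not determine the exact rate over $\M(d,A)$. The plug-in test needs $O(\varepsilon^{-d})$ points, so for $d\ge40$ the exponent lies between $3d/4-1$ and $d$. For regular spaces, the optimal rate remains open when $p>1$ and $d>4$.
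\end{enumerate}
\end{remark}

\section{Statistical Methodology using Landmarks}\label{s:method}

The test can be calibrated without knowing $A$, $\kappa$ or any limit law. Fix $\alpha\in(0,1)$, and put $l=\lceil(m-1)/\alpha\rceil$ and $n'=\lfloor n/(l+1)\rfloor$. Take disjoint subsamples $S_0,\dots,S_l$ of size $n'$ from the first sample. For $i\ge2$, let $S^{(i)}$ consist of the first $n'$ points of the $i$-th sample. Reject $H_0$ if
\begin{equation}\label{eq:test}
\max_{2\le i\le m}D_{n'}(S_0,S^{(i)})>\max_{1\le j\le l}D_{n'}(S_0,S_j).
\end{equation}

\begin{theorem}\label{t:test}
\begin{enumerate}
\item For arbitrary mm-spaces, the test \eqref{eq:test} has level at most $\alpha$ whenever it is defined.
\item Let $\X_1\in\Mreg$ and $\X_2,\dots,\X_m\in\M$. Suppose that $k=\lceil\log^2n'\rceil$, or that $k$ is fixed and $\X_1$ has $k$ landmarks. There is $C=C(d)$ such that, for $n\ge n_0(d,A,\kappa,k,m,\alpha)$ and every $p\ge1$,
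\[
T^p_{GW}\ge(\log n)^C\rho_n\quad\Longrightarrow\quad\mathbb P(\text{reject})\ge1-\frac{m+l}{n'} .
\]
In the first case, $n_0$ does not involve $k$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a:test}.

\begin{remark}
\begin{enumerate}
\item (Computation). For fixed $k$, evaluating \eqref{eq:D} takes $O(n^{2k+4})$ arithmetic operations. This covers Examples~\ref{e:euc} and~\ref{e:riem}. With $k=\lceil\log^2n\rceil$, the time is quasi-polynomial for all regular spaces. The exponents are large, so the procedure is a theoretical benchmark and not yet a practical algorithm.
\item (Showing similarity). By \eqref{eq:bary}, Theorem~\ref{t:cert}(a) gives an upper confidence bound for $T^p_{GW}$. It can therefore be used to assert that objects are close, which a lower bound of GW cannot do.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Agterberg et al.(2020)]{ATP20} Agterberg, J., Tang, M. and Priebe, C. (2020). Nonparametric two-sample hypothesis testing for low-rank random graphs of differing sizes. arXiv:2012.09828.
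\bibitem[Br\'echeteau(2019)]{B19} Br\'echeteau, C. (2019). A statistical test of isomorphism between metric-measure spaces using the distance-to-a-measure signature. \emph{Electron. J. Stat.} 13.
\bibitem[Breitung et al.(2026)]{BGP26} Breitung, J., Gervens, T. and P\"orzgen, J. (2026). Graph distortion distances, Gromov-Hausdorff and the hardness of Gromov-Wasserstein. arXiv:2610.16926.
\bibitem[Canonne et al.(2022)]{CJKL22} Canonne, C., Jain, A., Kamath, G. and Li, J. (2022). The price of tolerance in distribution testing. \emph{Proc. COLT}.
\bibitem[Chan et al.(2014)]{CDVV14} Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. \emph{Proc. SODA}.
\bibitem[Dan(2026)]{D26} Dan, S. (2026). Two-sample testing for random graphs without vertex correspondence. arXiv:2610.07503.
\bibitem[Do Ba et al.(2011)]{DNNR11} Do Ba, K., Nguyen, H. L., Nguyen, H. N. and Rubinfeld, R. (2011). Sublinear time algorithms for earth mover's distance. \emph{Theory Comput. Syst.} 48.
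\bibitem[Fischer and Matsliah(2008)]{FM08} Fischer, E. and Matsliah, A. (2008). Testing graph isomorphism. \emph{SIAM J. Comput.} 38.
\bibitem[Gretton et al.(2012)]{G12} Gretton, A., Borgwardt, K., Rasch, M., Sch\"olkopf, B. and Smola, A. (2012). A kernel two-sample test. \emph{J. Mach. Learn. Res.} 13.
\bibitem[Haussler and Welzl(1987)]{HW87} Haussler, D. and Welzl, E. (1987). $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2.
\bibitem[Ingster and Suslina(2003)]{IS03} Ingster, Y. and Suslina, I. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\bibitem[Kato and Wang(2026)]{KW26} Kato, K. and Wang, B. (2026). Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713.
\bibitem[Leung et al.(2026)]{LOW26} Leung, P. K., Okada, R. and Wong, S. L.-H. (2026). The rate of convergence of empirical $(p,q)$-Gromov-Wasserstein distances. arXiv:2611.26499.
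\bibitem[M\'emoli(2011)]{M11} M\'emoli, F. (2011). Gromov-Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.} 11.
\bibitem[M\'emoli and Needham(2022)]{MN22} M\'emoli, F. and Needham, T. (2022). Distance distributions and inverse problems for metric measure spaces. \emph{Stud. Appl. Math.} 149.
\bibitem[Paninski(2008)]{P08} Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory} 54.
\bibitem[Rioux et al.(2024)]{RGK24} Rioux, G., Goldfeld, Z. and Kato, K. (2024). Limit laws for Gromov-Wasserstein alignment with applications to testing graph isomorphisms. arXiv:2410.18006.
\bibitem[Rioux et al.(2026)]{RMPG26} Rioux, G., Marks, J., Passeggeri, R. and Goldfeld, Z. (2026). Discrete Gromov-Wasserstein duality: algorithms and isomorphism testing. arXiv:2609.03094.
\bibitem[Steinkamp et al.(2026)]{SROM26} Steinkamp, F., Rodriguez, L., Otte, J. V. and Munk, A. (2026). Gromov-Wasserstein barycenter surrogates: statistical methodology, distributional limits and applications. arXiv:2609.11670.
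\bibitem[Valiant(2011)]{V11} Valiant, P. (2011). Testing symmetric properties of distributions. \emph{SIAM J. Comput.} 40.
\bibitem[Weitkamp et al.(2024)]{WPTM24} Weitkamp, C., Proksch, K., Tameling, C. and Munk, A. (2024). Distribution of distances based object matching: asymptotic inference. \emph{J. Amer. Statist. Assoc.} 119.
\bibitem[Xu and Wu(2026)]{XW26} Xu, A. and Wu, T. (2026). Distance-matrix Wasserstein statistics for scalable Gromov-Wasserstein learning. arXiv:2605.14981.
\bibitem[Zhang et al.(2024)]{ZGMS24} Zhang, Z., Goldfeld, Z., Mroueh, Y. and Sriperumbudur, B. (2024). Gromov-Wasserstein distances: entropic regularization, duality and sample complexity. \emph{Ann. Statist.} 52.
\end{thebibliography}

\appendix
\section*{Appendix}
\subsection*{Notation}

We write $x\lesssim y$ if $x\le(\log n)^{C(d)}y$ for all $n\ge n_0(d,A,\kappa)$. The letters $c,C$ denote positive constants that may change between occurrences, and $\asymp$ denotes equality up to such constants. The $1$-Wasserstein distance is $\W_1$; on labels it refers to $\|\cdot\|_\infty$. For landmarks $a,b$, put $\mu_a=(\ell_a)_\#\mu$, $\nu_b=(\ell_b)_\#\nu$ and
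\[
u=\int F_r\diff\mu_a,\quad v=\int F_r\diff\nu_b,\quad\Delta_r=\|u-v\|^2,\quad\Gamma_r=\|u\|^2+\|v\|^2 .
\]
The definition of $r_0$ gives $r_0\lesssim\rho_n$ and $q^{-1}\le\min\{r_0^2,r_0^{d/2}\}$. Treating $d\le4$ and $d>4$ separately, we obtain for all $r\in\Sc$
\begin{equation}\label{eq:scales}
r^{2-d}q^{-2}\le r^{2-d/2}q^{-1}\le r_0^2,\qquad r^{1-d/2}q^{-1}\le r_0 .
\end{equation}

\section{Landmarks and Labels}\label{a:aux}

The first lemma is a birthday bound for an arbitrary coupling. We use it to find both landmarks and witnesses of distortion.

\begin{lemma}\label{l:birth}
Let $\X$ and $\Y$ each be partitioned into at most $N$ Borel sets of diameter at most $s$. Let $\pi\in\Pi(\mu,\nu)$, and let $E\subset(\X\times\Y)^j$ be a Borel set with $\pi^{\otimes j}(E)\ge\eta$, where $q\eta\ge16j\sqrt N$. With probability at least $1-j2^{-B}$, independent samples of size $jBq$ from $\mu$ and $\nu$ contain points $(x_i,y_i)_{i\le j}$ that are coordinatewise within distance $s$ of an element of $E$.
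\end{lemma}

\begin{proof}
Put $\theta=\eta/(2j)$. First consider a set $E'\subset\X\times\Y$ with $\pi(E')\ge\theta$. For cells $c,c'$, let $w^0_{cc'}=\pi(E'\cap(c\times c'))$. Consider the polytope of nonnegative matrices that have the row and column sums of $w^0$ and vanish wherever $w^0$ does. An extreme point $w$ of it has at most $2N$ nonzero entries, so $\|w\|_2^2\ge\theta^2/(2N)$.

Give a sample point in $c\subset\X$ the mark $(c,c')$ with probability $w_{cc'}/\mu(c)$, and no mark with the remaining probability. Mark the points of $\Y$ in the same way. On either side, a point then has mark $(c,c')$ with probability $w_{cc'}$. Among $q$ points from each space, let $Z$ count the cross pairs with equal marks. Then
\[
z:=\E Z=q^2\|w\|_2^2\ge32,\qquad\operatorname{Var}Z\le z+2q^3\|w\|_3^3\le z+2z^{3/2}.
\]
Chebyshev's inequality gives $\mathbb P(Z=0)\le1/2$. Hence, except with probability $2^{-B}$, samples of size $Bq$ contain a pair that lies in the same product cell as a point of $E'$.

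For $e_1,\dots,e_i\in\X\times\Y$, let $g_i(e_1,\dots,e_i)$ be the measure of the corresponding section of $E$, so that $g_0\ge\eta$. Suppose that $e_1,\dots,e_{i-1}$ have been chosen with $g_{i-1}\ge\eta-(i-1)\theta$. The function $g_i(e_1,\dots,e_{i-1},\cdot)$ is at most one and has mean $g_{i-1}$. So the set $E'$ where it is at least $g_{i-1}-\theta$ has measure at least $\theta$. Apply the first step to $E'$ with $Bq$ fresh points from each space, and let $e_i$ be a fixed point of $E'$ in the product cell found. After $j$ steps we have $g_j>0$, which means that $(e_1,\dots,e_j)\in E$.
\end{proof}

\begin{lemma}\label{l:smooth}
\begin{enumerate}
\item We have $0\le K_r\le1$, and $K_r(z,z')=0$ if $\|z-z'\|_\infty>2r$. Moreover,
\[
\|F_r(z)-F_r(z')\|\le2k^{3/2}\|z-z'\|_\infty/r .
\]
\item If $\X,\Y\in\M$, then for all $a,b$,
\[
\W_1(\mu_a,\nu_b)\le2r_0+12A^{1/2}k^{d/2}\sum_{r\in\Sc}(r^{2-d}\Delta_r)^{1/2}.
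\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\phi_r$ is a product of $k$ copies of a trapezoidal density $\varphi$. This density is supported in $[-r,r]$ and satisfies $\|\varphi\|_2^2\le1/r$ and $\|\varphi'\|_2^2=2k/r^3$. Hence $\|F_r\|\le1$, and each partial derivative of $F_r$ has norm at most $\sqrt{2k}/r$. The claims follow.

(b) Put $\sigma=\mu_a-\nu_b$. The label maps are $1$-Lipschitz, so $\sigma$ is carried by at most $2A(k/r)^d$ cubes of side $r/k$. Thus $\phi_r*\sigma$ is supported in as many cubes of side $r(1+2/k)$, each of volume at most $e^2r^k$. Since $\Delta_r=r^k\|\phi_r*\sigma\|_2^2$, the Cauchy-Schwarz inequality gives
\[
\|\phi_r*\sigma\|_1\le4A^{1/2}k^{d/2}(r^{-d}\Delta_r)^{1/2}.
\]
Let $f$ be $1$-Lipschitz on $\R^k$ with $f(0)=0$, and put $\Phi_r=\phi_{r_0}*\phi_{2r_0}*\dots*\phi_r$. Then
\[
f=(f-f*\phi_{r_0})+\sum_{r\in\Sc,\ r<1}(f-f*\phi_{2r})*\Phi_r+f*\Phi_1 .
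\]
Here $\|f-f*\phi_r\|_\infty\le r$, and $|f|\le3$ on the support of $\Phi_1*\sigma$. Also $\|\Phi_r*\sigma\|_1\le\|\phi_r*\sigma\|_1$. Therefore $\int f\diff\sigma\le2r_0+3\sum_rr\|\phi_r*\sigma\|_1$, and Kantorovich duality completes the proof.
\end{proof}

\begin{lemma}\label{l:est}
Fix $a,b,r$. With probability at least $1-e^{-B/8}$ over the control points,
\[
Q_r(a,b)+q^{-2}\asymp\Delta_r+q^{-1}\Gamma_r^{1/2}+q^{-2},
\]
with absolute constants.
\end{lemma}

\begin{proof}
Put $\sigma=q^{-1}\Gamma_r^{1/2}$. The covariance operator of $\hat u$ is at most $q^{-1}\int F_r\otimes F_r\diff\mu_a$. Since $K_r^2\le K_r$, its Hilbert-Schmidt norm is at most $q^{-1}\|u\|\le\sigma$. The same holds for $\hat v$. If $\xi,\xi'$ are i.i.d.\ with mean $w$ and covariance $\Sigma$, then $\operatorname{Var}\langle\xi,\xi'\rangle=2\langle w,\Sigma w\rangle+\|\Sigma\|_{\mathrm{HS}}^2$. So $\hat\Delta$ and $\hat\Gamma$ are unbiased for $\Delta_r$ and $\Gamma_r$, with
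\[
\operatorname{Var}\hat\Delta\le4\Delta_r\sigma+4\sigma^2,\qquad\operatorname{Var}\hat\Gamma\le2\Gamma_r\sigma+2\sigma^2 .
\]
By Chebyshev's inequality, with probability at least $3/4$,
\[
|\hat\Delta-\Delta_r|\le\tfrac12\Delta_r+C\sigma,\qquad|\hat\Gamma-\Gamma_r|\le\tfrac12\Gamma_r+C\sigma\le\tfrac34\Gamma_r+C'q^{-2}.
\]
On this event $|\hat\Delta|+\sigma\asymp\Delta_r+\sigma$ and $q^{-1}\hat\Gamma^{1/2}+q^{-2}\asymp\sigma+q^{-2}$. This is the claim for a single block. By Hoeffding's inequality, it holds for more than half of the blocks, and hence for the median, except with probability $e^{-B/8}$.
\end{proof}

\section{Deferred Proofs of the Main Results}\label{a:main}

\subsection{Proof of Theorem~\ref{t:cert}}\label{a:cert}

\paragraph{Part (a).} Condition on the candidates and fix $a,b$. Lift an optimal coupling of $\mu_a$ and $\nu_b$ to a coupling $\pi\in\Pi(\mu,\nu)$, which does not depend on the control points. By the definition of $V$,
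\begin{equation}\label{eq:split}
\GW_1(\X,\Y)\le\iint V\diff\pi\diff\pi+2L\,\W_1(\mu_a,\nu_b).
\end{equation}
Lemmas~\ref{l:smooth}(b) and~\ref{l:est}, together with \eqref{eq:scales}, show that
\begin{equation}\label{eq:mass}
\W_1(\mu_a,\nu_b)\lesssim r_0+\sum_{r\in\Sc}\big(r^{2-d}Q_r(a,b)\big)^{1/2},
\end{equation}
except with probability $|\Sc|e^{-B/8}$.

For $r\in\Sc$, put $\eta_r=32A^{1/2}r^{-d/2}q^{-1}$. We claim that, except with probability $2^{1-B}$,
\begin{equation}\label{eq:tail}
\pi^{\otimes2}\big(V>M(a,b)+8Lr\big)\le\eta_r .
\end{equation}
We may assume $\eta_r<1$. Choose $t$ with $\pi^{\otimes2}(V\ge t)\ge\eta_r\ge\pi^{\otimes2}(V>t)$. Apply Lemma~\ref{l:birth} to $\{V\ge t\}$ with $j=2$ and $s=r$. The function $V$ is $(1+L)$-Lipschitz in each of its four arguments. So some quadruple of control points has $V\ge t-8Lr$. Thus $t\le M(a,b)+8Lr$, which proves \eqref{eq:tail}.

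Since $V\le1$, integrating these tail bounds and using \eqref{eq:scales} gives
\[
\iint V\diff\pi\diff\pi\le M(a,b)+8Lr_0+\sum_{r\in\Sc}8Lr\eta_r\lesssim M(a,b)+r_0 .
\]
There are at most $n^{2k}$ pairs $(a,b)$, and $B\ge k\log^2n$. Hence all these bounds hold for all pairs at once, with probability at least $1-1/n$. Insert them into \eqref{eq:split} for the pair that attains the minimum in \eqref{eq:D}.

\paragraph{Part (b).} Identify $\Y$ with $\X$. With probability at least $1/2$, an i.i.d.\ $k$-tuple $a^*$ satisfies
\begin{equation}\label{eq:res}
\kappa\,d_\X(x,x')\le\|\ell_{a^*}(x)-\ell_{a^*}(x')\|_\infty+4r_0\qquad\text{for all }x,x' .
\end{equation}
This is immediate if $\X$ has $k$ landmarks. Otherwise $k\ge\log^2n$, and we take an $r_0$-net of at most $Ar_0^{-d}\le Aq^2$ points. By Condition~\ref{c:reg}(b), inequality \eqref{eq:res} holds on the net without the term $4r_0$, except with probability $A^2q^4(1-\kappa)^k\le1/2$. Passing from the net to $\X$ costs at most $4r_0$.

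Put $\delta=(32kA^{1/2})^{2/d}r_0$, so that $r_0\le\delta\lesssim r_0$. Apply Lemma~\ref{l:birth} to the diagonal coupling, with $j=k$, $s=\delta$ and $\eta=1/2$. Except with probability $k2^{-B}$, there are candidate tuples $a$ and $b$, both coordinatewise within $\delta$ of one tuple $a^*$ satisfying \eqref{eq:res}. Then $\ell_a$ and $\ell_b$ are uniformly within $\delta$ of $\ell_{a^*}$. Condition on the candidates and fix these tuples.

For all $x,y$ we have $\kappa\,d_\X(x,y)\le\|\ell_a(x)-\ell_b(y)\|_\infty+6\delta$. Also
\[
|d_\X(x,x')-d_\X(y,y')|\le d_\X(x,y)+d_\X(x',y').
\]
Since $L\ge1/\kappa$ for large $n$, it follows that $M(a,b)\le12\delta/\kappa\lesssim r_0$.

Next, let $G_r$ be the set of pairs $(x,x')$ with $\|\ell_{a^*}(x)-\ell_{a^*}(x')\|_\infty\le2r+2\delta$. By \eqref{eq:res} and Condition~\ref{c:reg}(a),
\[
\mu\otimes\mu(G_r)\le A\big((2r+6\delta)/\kappa\big)^d\lesssim r^d .
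\]
Outside $G_r$, the kernel $K_r$ vanishes on the labels of $x$ and $x'$, whichever of $\ell_a,\ell_b$ is used for each point. Hence $\Gamma_r\lesssim r^d$. Put $\psi_x=F_r(\ell_a(x))-F_r(\ell_b(x))$. Lemma~\ref{l:smooth}(a) gives $\|\psi_x\|\le4k^{3/2}\delta/r$, and so
\[
\Delta_r=\iint_{G_r}\langle\psi_x,\psi_{x'}\rangle\diff\mu(x)\diff\mu(x')\lesssim r_0^2\,r^{d-2}.
\]
By Lemma~\ref{l:est} and \eqref{eq:scales}, we get $r^{2-d}Q_r(a,b)\lesssim r_0^2$ for all $r\in\Sc$, except with probability $|\Sc|e^{-B/8}$. Thus $D_n\lesssim r_0\lesssim\rho_n$. \qed

\subsection{Proof of Theorem~\ref{t:test}}\label{a:test}

Under $H_0$ and given $S_0$, the $m-1+l$ values in \eqref{eq:test} are i.i.d. Break ties at random. Rejection implies that the largest value is among the first $m-1$. This has probability $(m-1)/(m-1+l)\le\alpha$, which proves (a).

For (b), Theorem~\ref{t:cert}(b) bounds the right side of \eqref{eq:test} by $(\log n')^C\rho_{n'}$, except with probability $l/n'$. By \eqref{eq:bary}, some $i$ has $\GW_1(\X_1,\X_i)\ge T^p_{GW}$. Theorem~\ref{t:cert}(a) shows that the left side is at least $(\log n')^{-C}T^p_{GW}-\rho_{n'}$, except with probability $1/n'$. The claim follows after enlarging $C$. \qed

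\subsection{Proofs for Examples~\ref{e:euc} and~\ref{e:riem}}\label{a:ex}

For a bounded density on a compact $d$-dimensional polyhedron, smooth body or manifold, Conditions~\ref{c:dim} and~\ref{c:reg}(a) are the usual volume bounds. It remains to check the other two properties.

In the Euclidean case, let $e=(x-x')/|x-x'|$ and $Y(a)=|\langle e,a-(x+x')/2\rangle|$. Since the diameter is at most one,
\[
\big||x-a|-|x'-a|\big|\ge\tfrac12\big||x-a|^2-|x'-a|^2\big|=|x-x'|\,Y(a).
\]
We have $Y\le1$ and $\int Y^2\diff\mu\ge\lambda$, so $\mu(Y\ge\lambda/2)\ge\lambda/2$. The sets $\{Y\ge\lambda/2\}$ are complements of slabs, which form a class of finite VC dimension. By the $\varepsilon$-net theorem \citep{HW87}, a sample of size $k(D,\lambda)$ meets all of them with probability at least $1/2$.

In the Riemannian case, fix $\iota>0$ below the injectivity radius. For a unit vector $v$ at $x$, the distance from $\exp_x(-\iota v)$ is smooth near $x$ and has gradient $v$ there. By compactness there is $r_1>0$, independent of $x$ and $v$, such that
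\[
\frac{\mathrm d}{\mathrm dt}\,d_\X\big(\exp_x(tv),a\big)\ge\tfrac12
\]
for $0\le t\le r_1$ and all $a$ within $r_1$ of $\exp_x(-\iota v)$. For pairs with $d_\X(x,x')\le r_1$, this gives a ball of points $a$ with $|d_\X(x,a)-d_\X(x',a)|\ge\frac12d_\X(x,x')$. For all other pairs, the ball of radius $r_1/4$ about $x$ has this property. Balls of radius $r_1/4$ have mass bounded below, and a sample of bounded size meets all of them with probability at least $1/2$. \qed

\subsection{Proof of Theorem~\ref{t:low}}\label{a:low}

All spaces below are unions of at most two fixed cubes, with densities bounded above and below. By Example~\ref{e:euc}, they lie in $\mathcal C$ for suitable $A,\kappa,k$. We vary only $\X_2$. By \eqref{eq:bary}, it suffices to bound $\GW_p^p(\X_1,\X_2)$ from below.

\paragraph{The case $d\le4$.} Take two cubes of diameter $1/10$ at distance $1/2$, with uniform masses $\theta$ and $1-\theta$. Compare $\theta=1/4$ with $\theta=1/4+c/\sqrt n$. The laws of the samples are within $O(c)$ in total variation. The probability that two points lie in different cubes changes by at least $c/(2\sqrt n)$. Under any coupling, the two distances therefore differ by at least $2/5$ with at least this probability. Hence $\GW_p^p\ge(2/5)^pc/(2\sqrt n)$.

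\paragraph{The case $d>4$ and $p=1$.} Let $\mu_0$ be uniform on a cube of diameter one, and divide the cube into $N=K^d$ equal subcubes. Fix a nonzero Lipschitz function with mean zero, bounded by $1/2$ and vanishing on the boundary. Let $\psi_i$ be its rescaled copy on the $i$-th subcube. For uniform $\xi\in\{\pm1\}^N$, let $\mu_\xi$ have density $1+\sum_i\xi_i\psi_i$ with respect to $\mu_0$. Then
\[
1+\chi^2\big(\E\mu_\xi^{\otimes n},\mu_0^{\otimes n}\big)\le\cosh(n/N)^N\le e^{n^2/(2N)} .
\]
This is arbitrarily close to one if $K=\lceil C_\gamma n^{2/d}\rceil$ with $C_\gamma$ large. It remains to show that $\GW_1(\mu_\xi,\mu_0)\ge c/K$ with probability tending to one.

Translate $\mu_\xi$ to have mean zero. Its covariance $\Sigma$ is bounded below. For a coupling $\pi$ of $\mu_\xi$ and $\mu_0$,
\[
\int\big(|x-x'|^2-|y-y'|^2\big)\,x'\diff\pi(x',y')=-2\Sigma x+Hy+w,
\]
where the matrix $H$ and the vector $w$ are bounded. The left side has norm at most $2\int\big||x-x'|-|y-y'|\big|\diff\pi(x',y')$. Solving for $x$ and integrating over $(x,y)$, we find an affine map $g$ with bounded coefficients such that
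\[
\W_1(\mu_\xi,g_\#\mu_0)\le C\,\GW_1(\mu_\xi,\mu_0).
\]
On the other hand, testing against a multiple of $K^{-1}\sum_i(\xi_i-\xi_i')\psi_i$ gives
\[
\W_1(\mu_\xi,\mu_{\xi'})\ge c_1\,\frac{\#\{i:\xi_i\ne\xi_i'\}}{NK}.
\]
Take $K^C$ affine maps that approximate every admissible $g$ within $c_1/(32K)$ on the cube. If $\GW_1(\mu_\xi,\mu_0)\le c/K$ with $c$ small, then $\mu_\xi$ is within $c_1/(16K)$ of $g_\#\mu_0$ for one of these maps. For each map, all such $\xi$ lie in one Hamming ball of radius $N/8$. Their total probability is at most $K^Ce^{-N/4}$, which tends to zero. \qed

\subsection{Proof of Proposition~\ref{p:euc}}\label{a:euc}

We use the following result of \citet{CDVV14}. For two laws on $N$ symbols, equality can be tested against $\ell^1$ distance at least $\eta$, with error probability $1/3$, from $O(N^{2/3}\eta^{-4/3}+N^{1/2}\eta^{-2})$ draws.

Put $n_1=\lfloor n/\log n\rfloor$. Among any finite list of points in $\R^d$, at most $d+1$ lie outside the affine hull of the others. By exchangeability, with probability $1-O(n_1/n)$ the last $n_1$ points of each sample lie in the affine hull of its first $\lfloor n/2\rfloor$ points. These first points fix a frame in which the last ones can be located from their distances. We may thus assume that we observe $n_1$ points from each of $\mu$ and $\nu$, after rigid motions that place both supports in the unit ball.

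Let $\varepsilon$ be a power of two of order $(\log n)^{C'}n^{-\min\{1/2,3/(2d)\}}$. Take $n^{O(1)}$ rigid motions that approximate, within $n^{-4}$ on the unit ball, every rigid motion $g$ with $|g(0)|\le2$. Take nested dyadic grids with a common uniform random shift. For each chosen $g$ and each dyadic $r\in[\varepsilon,1]$, bin $g_\#\mu$ and $\nu$ at side length $r$, and apply the test above with $\eta=\varepsilon/r$. One run needs $O(\varepsilon^{-2d/3}+\varepsilon^{-2})$ draws. For large $C'$ we can take the majority of $\log^2n$ runs, which permits a union bound over $g$ and $r$. Accept if some $g$ passes at all scales.

Under $H_0$, the best chosen motion and the exact motion put all points into the same bins, except with probability $O(n^{-3}/\varepsilon)$. So we accept with probability tending to one. Under the alternative, let $t_r$ be the $\ell^1$ distance between the binned laws. Matching mass from fine to coarse cubes gives, for every $g$,
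\[
\tfrac12\GW_1\le\W_1(g_\#\mu,\nu)\le C\varepsilon+C\sum_rr\,t_r .
\]
If $\GW_1$ exceeds a large multiple of $\varepsilon\log n$, then $t_r\ge\varepsilon/r$ for some $r$. Hence every $g$ fails, with probability tending to one. \qed

\section{Proof of Theorem~\ref{t:price}}\label{a:price}

Constants in this section depend only on $d$. For an integer $K$, put
\[
N=K^d,\quad\lambda_*=N^{-\beta},\quad\lambda_0=N^{-\gamma},\qquad\text{where}\quad\beta=\frac14+\frac{0.9}d,\quad\gamma=\frac{1.5}d .
\]
Put also
\[
\omega=\frac{\lambda_*}{\lambda_0},\quad h=\frac1{4K},\quad\eta=\frac h{16\log^3N},\quad J=d-20,\quad\zeta=N^{-2},\quad\Lambda=\log\frac1{2\zeta}.
\]
Let $K$ be the smallest integer with $N\lambda_*\ge2n$. Then $n\asymp K^{3d/4-0.9}$, and so $n^{-4/(3d-4)}=o(\eta)$.

We construct two priors on pairs of spaces. With probability tending to one, both spaces lie in $\M(d,A)$. They are equal under the first prior and at $\GW_1$ distance at least $c\eta$ under the second. We then show that the two laws of the data are at total variation distance $o(1)$. This proves the theorem.

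\subsection{The Random Spaces}

Each point of the grid $\{h,2h,\dots,Kh\}^d$ carries one \emph{probe cluster} and one \emph{target cluster}. A cluster $c$ has a position $z_c$, a weight $\lambda_c$ and a shape $u_c\in[0,1/2]$. Its points are the vectors
\[
\Psi=\big(\sqrt{1-u_c},\ s\sqrt{u_c},\ g\big)\in\R^{d+2},\qquad s=\pm1,\quad|g|\le\log N .
\]
The space is the disjoint union of the clusters. To draw from $\mu$, choose $c$ with probability proportional to $\lambda_c$, choose $s$ uniformly, and draw $g$ from $\mathcal N(0,I_d)$ conditioned on $|g|\le\log N$.

Probe clusters have $(\lambda_c,u_c)=(\lambda_*,0)$. The target clusters are i.i.d.\ and of three types.
\begin{itemize}
\item With probability $1-2\omega$, the cluster is \emph{light}, and $(\lambda_c,u_c)=(\lambda_*,0)$.
\item With probability $\omega$, it is \emph{passive}, and $(\lambda_c,u_c)=(\lambda_0,1/2)$.
\item With probability $\omega$, it is \emph{active}, and $(\lambda_c,u_c)=(j\lambda_0,u)$. Here $j$ is uniform on $\{1,\dots,J\}$, and $u$ is independent of $j$ with density $1/(\Lambda u)$ on $[\zeta,1/2]$.
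\end{itemize}
With probability tending to one, at least $N/2$ targets are light and the total weight is at most $CN\lambda_*$.

For each probe $c$ and target $c'$, let $Z_{cc'}$ be an independent $(d+2)\times(d+2)$ matrix of i.i.d.\ standard Gaussians. For $x\in c$ and $y\in c'$, put $W(x,y)=W(y,x)=\Psi_x^\top Z_{cc'}\Psi_y$. Put $W=0$ between two probes and between two targets. Define
\[
d_Z(x,y)=\begin{cases}
h\,|\Psi_x-\Psi_y|/(4\log N)&\text{if $x,y$ lie in the same cluster},\\
\|z_c-z_{c'}\|_\infty+h+\eta W(x,y)&\text{if }x\in c,\ y\in c'\ne c .
\end{cases}
\]

With probability tending to one, all operator norms satisfy $\|Z_{cc'}\|\le\log N$. Since $|\Psi|\le2\log N$, we then have $|\eta W|\le h/4$. Moreover, $\eta W$ is $h/(8\log N)$-Lipschitz in each $\Psi$, and clusters have diameter at most $h$. These three facts give the triangle inequality, and the diameter is at most one.

For $r\ge3h$, grouping clusters by position gives a partition into $O(r^{-d})$ sets of diameter at most $r$. For $r<3h$, each cluster consists of at most two $d$-dimensional balls and splits into $O((h/r)^d)$ such sets. As $Nh^d\le1$, the space lies in $\M(d,A)$ for some $A=A(d)$.

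The second space has the same clusters and the same measure. Its metric is $d_{Z'}$, with
\[
Z'_{cc'}=Z_{cc'}P_{c'}+\tilde Z_{cc'}(I-P_{c'}^2)^{1/2}.
\]
Here $\tilde Z$ is an independent copy of $Z$, and $P_{c'}$ is diagonal with entries in $[0,1]$. So $Z'$ has the same law as $Z$, and the second space also lies in $\M(d,A)$ with probability tending to one.

\subsection{Three Hypotheses}

By invertibility of the Vandermonde matrix, there are a constant $c_*>0$ and numbers $\psi_1,\dots,\psi_J\in[-1,1]$ such that
\begin{equation}\label{eq:mom}
\frac1J\sum_{j=1}^J\psi_j\,e^{-2j\lambda_0}j^i=\begin{cases}c_*&\text{if }i=2,\\0&\text{if }3\le i\le J.\end{cases}
\end{equation}
Put $\theta=(1-2\omega)e^{-2\lambda_*}\lambda_*^2$, and define $\tau$ and $t=1-\tau$ by
\begin{equation}\label{eq:tau}
\frac{c_*\,\omega\lambda_0^2\,\tau}{2t\Lambda}=\theta .
\end{equation}
Then $\tau\asymp\omega\log N\to0$. We consider the following choices of the matrices $P$.
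\begin{itemize}
\item Under $\mathsf P_0$, all $P=I$. The two spaces are then equal.
\item Under the auxiliary prior $\mathsf P_*$, all $P=tI$.
\item Under $\mathsf P_1$, passive clusters have $P=tI$, and light clusters have $P=\operatorname{diag}(0,t,\dots,t)$. Active clusters have
\[
P=\operatorname{diag}\Big(t+\tau\psi_j\frac u{1-u},\ t-\tau\psi_j,\ t,\dots,t\Big).
\]
\end{itemize}

\begin{lemma}\label{l:far}
Under $\mathsf P_1$, the two spaces are at $\GW_1$ distance at least $c\eta$ with probability tending to one.
\end{lemma}

\begin{proof}
Condition on the clusters and on $Z$, assuming the events above. Let $\pi$ be any coupling. For each probe and each light cluster $c$, draw $(x_c,y_c)$ independently from $\pi$ conditioned on $y\in c$. These clusters have mass at least $1/(CN)$. Hence the distortion of $\pi$ is at least
\begin{equation}\label{eq:sel}
\frac1{C^2N^2}\ \inf\sum_{c\text{ probe},\ c'\text{ light}}\big|d_Z(x_c,x_{c'})-d_{Z'}(y_c,y_{c'})\big|,
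\end{equation}
where the infimum is over all choices of points $x_c$ and $y_c\in c$.

Restrict the points to a net of mesh $1/N$ in $\Psi$, which has at most $N^C$ elements. When both metrics satisfy the norm bound above, this changes each term by $o(\eta)$. There remain at most $N^{CN}$ choices.

Let $\xi_{cc'}$ be the $(1,1)$ entry of $\tilde Z_{cc'}$. For a fixed choice of points, condition on all other entries of $\tilde Z$. Each term in \eqref{eq:sel} then has the form $\eta|\xi_{cc'}-a_{cc'}|$ with a constant $a_{cc'}$. There are at least $N^2/2$ terms. They are independent, and each exceeds $\eta/2$ with probability at least $0.6$. By Hoeffding's inequality, at least half of them do so, except with probability $e^{-cN^2}$. A union bound over the choices completes the proof.
\end{proof}

\subsection{Reduction to Single Clusters}

Let each sample receive an independent $\mathrm{Poisson}(\lambda_c)$ number of points from each cluster. With probability tending to one, both samples have at least $n$ points. In random order, their first $n$ points are i.i.d.\ from $\mu$. So it suffices to treat this Poisson experiment. We also drop the conditioning $|g|\le\log N$, at a cost of $o(1)$ in total variation. The data are defined by the same formulas whether or not these give a metric.

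The \emph{record} of a cluster consists of the numbers $i_1,i_2$ of its points in the two samples, together with a symmetric matrix indexed by these points. For two points of the same sample, the entry is $\langle\Psi_x,\Psi_y\rangle$. For points of different samples, the \emph{cross entry} is $\langle\Psi_x,\Psi_y\rangle$ in a probe cluster and $\langle\Psi_x,P\Psi_y\rangle$ in a target cluster. Records are independent, and they are identically distributed among the probes and among the targets.

Given the clusters and the sample points, the two distance matrices are jointly Gaussian. Their means are determined by the records. The covariance of two entries vanishes unless both entries join the same probe to the same target. In that case it is $\eta^2$ times the product of one entry of the probe record and one entry of the target record. These are cross entries exactly when the two distances belong to different samples. Two facts follow.
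\begin{enumerate}[(i)]
\item The data are generated from the records by the same Markov kernel under all three priors.
\item Multiplying all target cross entries by $t$ has the same effect on the data as multiplying all probe cross entries by $t$.
\end{enumerate}
By (ii), the data under $\mathsf P_*$ can be generated from the records of $\mathsf P_0$ by scaling the probe cross entries. It is therefore enough to prove the following lemma. Indeed, the squared Hellinger distance $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$ is subadditive over products, and $H$ bounds total variation.

\begin{lemma}\label{l:hell}
The squared Hellinger distance is $o(1/N)$
\begin{enumerate}
\item between a probe record and the same record with its cross entries multiplied by $t$;
\item between the laws of a target record under $\mathsf P_*$ and under $\mathsf P_1$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{l:hell}}

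Write $i=i_1+i_2$. If $i_1i_2=0$, there are no cross entries, and the laws being compared agree. The event $i>J$ has probability $O(\omega\lambda_0^{J+1})=O(N^{-\beta-J\gamma})$. This is $o(1/N)$, because $J\gamma\ge3/4$ for $d\ge40$. So we fix $i_1,i_2\ge1$ with $i\le J$.

The Gram matrix of the $i$ vectors $g$ has the Wishart density, proportional to $\det(X)^{(d-i-1)/2}e^{-\operatorname{tr}X/2}$ on positive definite matrices $X$. Let $\phi$ be the density obtained after multiplying its cross entries by $t$. Since $(d-i-1)/8\ge19/8>2$, the fourth root of either density, extended by zero, is twice continuously differentiable. This root and its derivatives up to order two are bounded by $Ce^{-c|X|}$, uniformly in $t\in[1/2,1]$.

\paragraph{Part (a).} The matrix of a probe is the all-ones matrix plus a Wishart matrix. After its cross entries are scaled by $t$, the square root of its density has a derivative in $t$ that is bounded in $L^2$. So the conditional squared Hellinger distance is $O(\tau^2)$. The counts $(i_1,i_2)$ occur with probability $O(\lambda_*^2)$, and
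\[
N\lambda_*^2\tau^2\le CN^{1-4\beta+2\gamma}\log^2N=CN^{-0.6/d}\log^2N\longrightarrow0 .
\]
This is the step that produces the exponent $3/4$.

\paragraph{Part (b).} Let $f$ and $f'$ be the sub-probability densities of the target record, for the given counts, under $\mathsf P_*$ and $\mathsf P_1$. We use the pointwise implication
\begin{equation}\label{eq:pt}
|f'-f|\le\sqrt{fE}+E\quad\Longrightarrow\quad(\sqrt{f'}-\sqrt f)^2\le4E .
\end{equation}
It follows from $(\sqrt{f'}-\sqrt f)^2\le\min\{|f'-f|,\,(f'-f)^2/f\}$. We split $f'-f$ into a bounded number of terms, each satisfying the bound on the left of \eqref{eq:pt} with $\int E=o(1/N)$. Their sum then satisfies it as well.

Given the cluster parameters and the signs $s$, the record has density $\phi(\cdot-G)$, where $G$ is the contribution of the first two coordinates of $\Psi$. Under $\mathsf P_*$, an entry of $G$ is $1$ for equal signs and $1-2u$ for opposite signs, and cross entries are multiplied by $t$. Under $\mathsf P_1$ there are exactly two changes:
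\begin{itemize}
\item in an active cluster, each cross entry with opposite signs increases by $2\tau\psi_ju$;
\item in a light cluster, each cross entry changes from $t$ to $0$.
\end{itemize}

\emph{Active clusters, second order.} Expand $\phi$ to first order in the change of $G$. Put $\chi=\phi^{1/4}$ and $b(X)=e^{-c|X|}$. The second derivatives of $\phi$ are bounded by $C\chi^2b^2$, and along the segment of expansion $\chi\le\chi(X-G)+C\tau b(X)$. So the remainder at $X$ is at most
\[
C\big(\tau^2b(X)^2\,\phi(X-G)^{1/2}+\tau^4b(X)^4\big).
\]
Active clusters with the given counts have total probability $O(\omega\lambda_0^2)$. Integrate over their parameters and signs, and apply the Cauchy-Schwarz inequality. The total remainder is then bounded as in \eqref{eq:pt}, with $E=C\omega\lambda_0^2\tau^4b^4$. Here
\[
\int E\le CN^{-(5\beta-3\gamma)}\log^4N=CN^{-5/4}\log^4N .
\]

\emph{Active clusters, first order.} Given $j$, the counts have probability $e^{-2j\lambda_0}(j\lambda_0)^i/(i_1!\,i_2!)$. The first-order change is $\psi_j$ times a function that does not depend on $j$. Hence the total first-order term is proportional to the left side of \eqref{eq:mom}, and it vanishes for $i\ge3$.

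\emph{The case $i=2$.} Let $\phi_v$ be the density $\phi(\cdot-G)$ when $G$ has unit diagonal and cross entry $v$. The two signs differ with probability $1/2$. By \eqref{eq:mom} and \eqref{eq:tau}, the first-order term of the active clusters is
\[
c_*\omega\lambda_0^2\cdot\frac12\int_\zeta^{1/2}2\tau u\ \partial_v\phi_v\big|_{v=t(1-2u)}\ \frac{\mathrm du}{\Lambda u}=\theta\big(\phi_{t(1-2\zeta)}-\phi_0\big).
\]
The light clusters contribute $\theta(\phi_0-\phi_t)$. The sum of the two is $\theta(\phi_{t(1-2\zeta)}-\phi_t)$. We take its absolute value as $E$, and then $\int E=O(\zeta)=O(N^{-2})$.

\emph{Light clusters with $i\ge3$.} Let $a$ and $a'$ be their contributions to $f$ and $f'$. Each has mass at most $\lambda_*^i$. A passive cluster with all signs equal has the same conditional density as a light cluster under $\mathsf P_*$. A passive cluster with one sign in the first sample and the other sign in the second has the same conditional density as a light cluster under $\mathsf P_1$. Both sign patterns have probability at least $2^{-i}$. Therefore
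\[
f\ge c\,\omega(\lambda_0/\lambda_*)^i(a+a')\ge c\,\omega^{-2}(a+a').
\]
It follows that $|a'-a|\le a+a'\le\sqrt{fE}$ with $E=C\omega^2(a+a')$. Finally,
\[
\int E\le C\omega^2\lambda_*^3\le CN^{-5/4}.
\]

These terms make up all of $f'-f$. Summing \eqref{eq:pt} over the boundedly many pairs $(i_1,i_2)$ proves (b). Together with Lemma~\ref{l:far}, this completes the proof of Theorem~\ref{t:price}. \qed

\end{document}
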